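# The minimax limit of signal detection in unknown colored noise with few signal-bearing and noise-only samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array of $n$ sensors records $m$ Gaussian snapshots that may contain signals and $N$ snapshots that contain only noise. The noise covariance is unknown. How well can any detector decide whether signals are present?

The known limits for this problem concern detectors built from sample generalized eigenvalues. We remove that restriction. When $n,m,N$ grow proportionally and $\lim n/(m+N)<1$, we give a necessary and sufficient condition for reliable detection by an arbitrary test, for any number of signals of any strengths. For up to $n(1-n/(m+N))$ signals we compute the asymptotic minimax power and show that an eigenvalue test attains it. This bound on the number of signals is sharp. For arbitrarily many weak signals we also compute the minimax power, and it can strictly exceed the power of every eigenvalue test.

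The results allow a singular noise-only sample covariance matrix, a case posed as an open problem by Nadakuditi and Silverstein. If $\lim n/N>1$, no test reliably detects a bounded number of signals in arbitrary noise, however strong they are.

**Keywords:** signal detection, random matrices, multivariate F distribution, minimax test, Hunt–Stein theorem.

## I. Introduction

In radar, sonar and biomedical arrays, the noise covariance is often learned from snapshots known to be free of signal. The standard detector whitens the remaining snapshots with this estimate and examines the eigenvalues of their sample covariance. Nadakuditi and Silverstein [1] showed that, when the number of sensors is comparable to the sample sizes, a signal produces a separated eigenvalue only if its signal-to-noise ratio (SNR) exceeds an explicit threshold.

Their theorem leaves open whether a detector using all of the data could do better. It also assumes a fixed number of signals and more noise-only snapshots than sensors. The strongest later result that we know is due to Johnstone and Onatski [2]. They found the best power of eigenvalue tests below the threshold, for one signal, real data and $n\le\min(m,N)$.

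Our objective is the corresponding limit for all tests. We allow real or complex data, any number of signals, SNRs that vary with $n$, and singular sample covariance matrices. The main tool is a prior on the signal directions whose likelihood ratio factors exactly through characteristic polynomials of the whitened sample covariance. We also find that eigenvalues lose information when there are sufficiently many signals, and we give a test that recovers it when those signals are weak.

Section II formulates the problem and Section III states the results. Section IV describes the optimal detectors, and Section V concludes. The proofs are in Section VI.

## II. Problem formulation

Let $X$ be an $n\times m$ matrix with independent $\mathcal N_n(0,R)$ columns. Let $Y$ be an independent $n\times N$ matrix with independent $\mathcal N_n(0,\Sigma)$ columns, where $\Sigma\succ0$ and $R\succeq\Sigma$. Set $\beta=1$ for real data and $\beta=2$ for circular complex data.

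Write the eigenvalues of $\Sigma^{-1}R$ as $1+\theta_j$, with $\theta_1\ge\dots\ge\theta_n\ge0$. As in [1], the $\theta_j$ are called eigen-SNRs. The number $k$ of nonzero $\theta_j$ is the number of signals.

The hypothesis $H_0$ consists of all pairs with $R=\Sigma$. The alternative $H_1(\theta)$ consists of all pairs with eigen-SNRs $\theta$. For a fixed level $\alpha\in(0,1)$, the minimax power is
$$P_{\rm all}(\theta)=\sup\Big\{\inf_{H_1(\theta)}\mathbb E\phi(X,Y):\ 0\le\phi\le1,\ \sup_{H_0}\mathbb E\phi(X,Y)\le\alpha\Big\}.$$
The test may depend on $\theta$, so upper bounds on $P_{\rm all}$ apply even when the SNRs are known exactly.

Put $M=m+N$. We let $n\to\infty$ with
$$\frac nm\to c\in(0,\infty),\qquad \frac nN\to c_1\in(0,\infty),\qquad p=\lim\frac nM,\qquad q=\lim\frac mM .$$
The vector $\theta$ may depend on $n$ arbitrarily. Note that $p<1$ if and only if $c+c_1-cc_1>0$.

For $n\le M$, factor $Z=[X\ Y]$ as $LQ$, where $L$ is lower triangular with positive diagonal and $Q$ has orthonormal rows. Define
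$$B=L^{-1}XX^*L^{-*}=Q\,\mathrm{diag}(I_m,0)\,Q^* .$$
If $N\ge n$, the eigenvalues of $B$ are $m\hat\lambda_j/(m\hat\lambda_j+N)$, where the $\hat\lambda_j$ are the sample generalized eigenvalues of [1]. The eigenvalues of $B$ remain defined when $N<n$, and their law depends only on $\theta$. Let $P_{\rm eig}(\theta)\le P_{\rm all}(\theta)$ be the best power of a level $\alpha$ test based on them.

Earlier work treats the extreme eigenvalues [1], [3], [4], and $P_{\rm eig}$ for one signal [2]. Particular eigenvalue statistics have been studied for $N<n$ [5], [6]. For known $\Sigma$, Onatski, Moreira and Hallin [7] studied the power envelope for a fixed number of signals.

When $\Sigma$ is known, averaging over rotations shows that eigenvalue tests are minimax. This argument fails for unknown $\Sigma$, because the symmetry group $GL(n)$ is not amenable. Indeed, Stein showed that tests invariant under the triangular group can beat fully invariant tests [8, Example 6.5]. Giri and Kiefer [9] and Schwartz [10] used the triangular group to prove local minimaxity of classical tests in fixed dimension. We start from the same reduction.

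## III. Main result

We first recall the theorem being strengthened, with its threshold in simplified form. For $p<1$ put $h=\sqrt{c+c_1-cc_1}$.

**Theorem 3.1** ([1]; see also [3]). *Let $c_1<1$, and fix $k$ and $\theta_1,\dots,\theta_k$. For $j\le k$, the $j$th largest sample generalized eigenvalue converges almost surely. Its limit is the upper edge of the signal-free limiting spectrum if*
$$1+\theta_j\le \mathsf T(c,c_1):=\frac{1+h}{1-c_1},$$
*and is larger otherwise.*

Define
$$\gamma(t)=\frac{ht}{c+c_1+c_1t},\qquad \gamma_j=\gamma(\theta_j),\qquad \sigma^2=\sigma(\theta)^2=-\frac\beta2\sum_{i,j=1}^n\log(1-\gamma_i\gamma_j),\tag{1}$$
with $\sigma=\infty$ if $\gamma_1\ge1$. When $c_1<1$, we have $\gamma(t)=1$ exactly at $1+t=\mathsf T(c,c_1)$. When $c_1>1$, we have $\gamma(\infty)=h/c_1<1$. With $\Phi$ the standard normal distribution function, put
$$\pi_\alpha(s)=\Phi\big(s-\Phi^{-1}(1-\alpha)\big),\qquad \pi_\alpha(\infty)=1.$$

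**Theorem 3.2.** *Let $p<1$. The following hold for every sequence of vectors $\theta$.*

*(a) $P_{\rm eig}(\theta)=\pi_\alpha(\sigma)+o(1)$.*

*(b) If $k\le n(1-n/M)$, then $P_{\rm all}(\theta)=\pi_\alpha(\sigma)+o(1)$.*

*(c) With no restriction on $k$,*
$$\pi_\alpha(\sigma)-o(1)\le P_{\rm all}(\theta)\le\pi_\alpha\Big(\sigma\sqrt{1+\tfrac{p^2}{3(1-p)}}\Big)+o(1).$$
*In particular, $P_{\rm all}\to1$ if and only if $\sigma\to\infty$, and $P_{\rm all}\to\alpha$ if and only if $\sigma\to0$.*

*Proof.* See Section VI-E. ∎

For one fixed signal, real data and $n\le\min(m,N)$, part (a) is the power envelope of [2]. The next result describes what happens beyond the range of (b).

Let $\tau=\sum_j\theta_j$. Let $(\omega_j)_{j=0}^n$ be the greatest convex minorant of the sequence $(M-j)(\theta_1+\dots+\theta_{n-j})$, and put
$$a_j=\omega_{j-1}-\omega_j,\qquad \sigma_*^2=\frac\beta2\,q(1-q)\Big(\frac1M\sum_{j=1}^na_j^2-\tau^2\Big).\tag{2}$$

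**Theorem 3.3.** *Let $p<1$ and $\theta_1\to0$. Then, with no restriction on $k$,*
$$P_{\rm all}(\theta)=\pi_\alpha(\sigma_*)+o(1).$$
*Suppose also that the $k$ nonzero SNRs are equal and that $\tau$ has a limit in $(0,\infty)$. If $\lim k/n>1-p$, then $\liminf(P_{\rm all}-P_{\rm eig})>0$. If $k=n$, the upper bound in Theorem 3.2(c) is attained.*

*Proof.* See Section VI-F. ∎

Thus the rank bound in (b) and the constant in (c) are both sharp. For $k$ signals of equal strength, the two theorems determine the minimax power for every $k$ and every SNR. Indeed, when $k$ is proportional to $n$, along subsequences either $\theta_1\to0$ or $\sigma\to\infty$.

**Theorem 3.4.** *If $n\ge m+N+k$, then $P_{\rm all}(\theta)=\alpha$ exactly. If $p\ge1$ and $k$ is bounded, then $P_{\rm all}(\theta)\to\alpha$ whatever the SNRs.*

*Proof.* See Section VI-G. ∎

### A. Effective number of identifiable signals

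In [1], the number of $j$ with $1+\theta_j>\mathsf T(c,c_1)$ is proposed heuristically as the number of identifiable signals. The following corollary shows that no estimator can reliably count the signals below the threshold, even when stronger ones are present.

**Corollary 3.5.** *Let $p<1$. Fix $k_0<k$ and $\theta_1,\dots,\theta_k$ with $\gamma(\theta_{k_0+1})<1$. Suppose an estimator $\hat k(X,Y)$ satisfies $\mathbb P(\hat k>k_0)\le\alpha$ whenever the nonzero eigen-SNRs are $\theta_1,\dots,\theta_{k_0}$. Then*
$$\limsup_n\inf_{H_1(\theta)}\mathbb P(\hat k>k_0)\le\pi_\alpha\big(\sigma(\theta_{k_0+1},\dots,\theta_k)\big)<1 .$$

*Proof.* Given data from $n-k_0$ sensors, append $k_0$ independent simulated sensors with SNRs $\theta_1,\dots,\theta_{k_0}$. Rejecting when $\hat k>k_0$ is a level $\alpha$ test for the smaller array. Apply Theorem 3.2(b). ∎

### B. Implications for array processing

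For a fixed number of sources with fixed SNRs there are three regimes.

| Regime | Limit of the minimax power |
|---|---|
| $c_1<1$ | $1$ if $1+\theta_1\ge\mathsf T(c,c_1)$, and $\pi_\alpha(\sigma)<1$ otherwise |
| $c_1\ge1$, $p<1$ | $\pi_\alpha(\sigma)\in(\alpha,1)$ at every SNR |
| $p\ge1$ | $\alpha$ |

For example, take complex data, one source, $m=N=2n/3$ and $\alpha=0.05$. Then $\gamma(\infty)^2=1/3$, and the limiting minimax power is below $0.16$ at every SNR. These are worst-case statements over $\Sigma$ and the signal directions. A detector can escape them only through prior information about the noise or the signals.

## IV. Algorithms attaining the limit

Put
$$r=\sqrt{pq(1-p)(1-q)},\qquad b=p+q-2pq,\qquad y(x)=\min\Big\{1,\frac{x-b}{2r}\Big\}.$$
Under $H_0$ the law of $B$ does not depend on $\Sigma$. The thresholds below can therefore be calibrated with simulated white noise.

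**Algorithm 1** (eigenvalue test, for $\gamma_1<1$).

1. Set $F_\theta(x)=-\frac\beta2\sum_j\log\big(1-2\gamma_jy(x)+\gamma_j^2\big)$.
2. Declare a signal if $\operatorname{tr}F_\theta(B)$ exceeds its upper $\alpha$ quantile under $H_0$.

**Algorithm 2** (test for many weak signals).

1. Compute the weights $a_j$ in (2).
2. Declare a signal if $\sum_ja_jB_{jj}$ exceeds its upper $\alpha$ quantile under $H_0$.

When $\sigma$ is bounded, Algorithm 1 attains Theorem 3.2(a) and Algorithm 2 attains Theorem 3.3. The second statistic is a nonnegative combination of the trace statistics of the nested subarrays $\{1,\dots,j\}$.

## V. Conclusion

The threshold of [1] is a limit for all detectors. Formula (1) gives the power available below it, and remains valid when the noise-only sample covariance matrix is singular. For a bounded number of signals, this determines the asymptotic minimax power for all $c,c_1\in(0,\infty)$.

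Two cases with many signals are not fully resolved here. If $p<1$, $k>n(1-n/M)$ and $\theta_1\not\to0$, we have the exact criterion for reliable detection, but only the bounds of Theorem 3.2(c) for the power. If $p\ge1$, we have not treated unbounded $k>n-M$.

## VI. Appendix

### A. Mathematical preliminaries

Until Section VI-G we assume $p<1$. "Unitary" means orthogonal in the real case. A standard Gaussian variable has $\mathbb E|g|^2=1$. Constants $C$ do not depend on $n$. Unless stated otherwise, $B$ has its null law. We use the following standard facts.

**(F1) Bartlett decomposition** [11]. If $R=\Sigma=I$, then $L$ and $Q$ are independent, and $Q$ consists of $n$ rows of a Haar unitary matrix. Hence the law of $B$ is invariant under unitary conjugation. The entries of $L$ are independent and are standard Gaussian below the diagonal. The entry $L_{jj}$ is distributed as the length of a standard Gaussian vector of dimension $M-j+1$. Call this law $\mathcal B_M$.

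**(F2) Concentration** [12, Ch. 5]. If $f$ is $\lambda$-Lipschitz in the Frobenius norm on $U(M)$ or $SO(M)$, then
$$\mathbb P(|f-\mathbb Ef|>t)\le2e^{-Mt^2/(C\lambda^2)},\qquad \operatorname{Var}f\le CM^{-1}\mathbb E|\nabla f|^2 .$$
The matrix $B$ is a $2$-Lipschitz function of the Haar matrix.

**(F3) Jacobi ensemble** [11], [13], [14]. The matrix $B$ has $(n-m)_+$ zero eigenvalues and $(n-N)_+$ unit eigenvalues. The others, $x_1\ge x_2\ge\cdots$, have density proportional to
$$\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{e_0}(1-x_i)^{e_1},$$
where $e_0=\frac\beta2(|m-n|+1)-1$ and $e_1=\frac\beta2(|N-n|+1)-1$. Put $b_\pm=b\pm2r$. In probability, $x_1\to b_+$ and
$$\frac1M\sum_i\delta_{x_i}\to\rho(dx)=\frac{\sqrt{(b_+-x)(x-b_-)}}{2\pi x(1-x)}\,1_{[b_-,b_+]}(x)\,dx .$$
The integral of $(z-x)^{-1}$ against the full limit $\rho+(p-q)_+\delta_0+(p+q-1)_+\delta_1$ is
$$G(z)=\frac{(2p-1)z+q-p+\sqrt{(z-b_-)(z-b_+)}}{2z(z-1)} .$$

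Taking real parts on $(b_-,b_+)$ gives
$$2\,\mathrm{p.v.}\!\int\frac{\rho(dx')}{x-x'}+\frac{|p-q|}x-\frac{|1-p-q|}{1-x}=0.\tag{3}$$
Since $\gamma(t)=rt/(p(1+qt))$, substitution gives, for $0<\gamma(t)<1$,
$$z(t):=b+r\Big(\gamma(t)+\frac1{\gamma(t)}\Big)=\frac{(p+qt)(1+t)}{t(1+qt)}>b_+,\qquad z(t)G(z(t))=p+qt.\tag{4}$$
The function $z(t)$ is decreasing on this range. We have $b_+=1$ if and only if $c_1=1$. If $c_1>1$, then $z(t)>z(\infty)=1$.

**(F4) Wishart matrices** [14]. Let $\kappa$ be fixed, $L_0\sim\mathcal B_{M-\kappa}$ and $\Omega=L_0^*L_0$, so that $\Omega$ has Wishart eigenvalues. The extreme eigenvalues of $\Omega/M$ converge in probability to $(1\pm\sqrt p)^2$, and $n\operatorname{tr}\Omega^{-2}$ converges in probability to a constant. Also $\operatorname{tr}\Omega^{-1}=n/(M-n)+O_P(1/n)$.

**(F5) Hunt–Stein theorem** [15, Sec. 8.5]. Both hypotheses are invariant under $Z\mapsto gZ$, for $g$ lower triangular with positive diagonal. This group is amenable. Every test can therefore be replaced by an invariant test with no larger level and no smaller minimum power. For $n\le M$, invariant tests are functions of $Q$.

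Write $\mathcal N_R$ for the law of $X$. Pinsker's inequality gives
$$d_{\rm TV}(\mathcal N_R,\mathcal N_{R'})\le C\sqrt m\,\|R^{-1/2}R'R^{-1/2}-I\|_F .\tag{5}$$
(The bound is trivial if the norm exceeds $1/2$.)

For $N\ge n$, the next lemma is due to Anderson and Das Gupta [16].

**Lemma 6.1.** *The vector of ordered eigenvalues of $B$ is stochastically increasing in $\theta$.*

*Proof.* Take $\Sigma=I$, $R$ diagonal and $X=R^{1/2}X_0$. Condition on $Y$ and put $S=YY^*+\epsilon I$. Then $X^*S^{-1}X$ has the law of $X_0^*DX_0$, where $D$ is the diagonal matrix of ordered eigenvalues of $S^{-1/2}RS^{-1/2}$. The matrix $D$ increases with $R$. So the eigenvalues of $XX^*(XX^*+S)^{-1}$ increase stochastically. Let $\epsilon\to0$. ∎

### B. Fluctuations in the signal-free case

If the functions $f_n$ are uniformly Lipschitz on $[0,1]$, then
$$\limsup_n\operatorname{Var}\operatorname{tr}f_n(B)\le C\limsup_n\sup_{(b_-,b_+)}|f_n'|^2 .\tag{6}$$
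Indeed, (F2) bounds the variance by $CM^{-1}\mathbb E\sum_if_n'(x_i)^2$, and the expected number of $x_i$ outside $(b_-,b_+)$ is $o(n)$.

Versions of the following limit theorem are known [5], [17]. We include a proof covering all our aspect ratios, by the methods of Johansson [18] and Meckes [19]. Let $T_l$ and $U_l$ denote the Chebyshev polynomials of the first and second kind.

**Lemma 6.2.** *Let $f$ be Lipschitz on $[0,1]$ and $C^1$ on $[b_-,b_+]$, with $f(b+2rs)=\sum_l\hat f_lT_l(s)$ for $|s|\le1$. Let $A$ be deterministic, Hermitian and traceless, with $\|A\|\le C$ and $\|A\|_F^2/n\to v$. Then $\operatorname{tr}f(B)-\mathbb E\operatorname{tr}f(B)$ and $\operatorname{tr}AB$ converge jointly to independent centered normal variables, with variances*
$$\frac1{2\beta}\sum_{l\ge1}l\hat f_l^{\,2}\qquad\text{and}\qquad\frac2\beta\,pq(1-q)v .$$
*The second convergence holds conditionally on the eigenvalues, in probability.*

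*Proof.* Write $\xi_f$ for the centered trace. By (6) we may take $f$ to be a polynomial. Define $u(b+2rs)=\sum_{l\ge1}\hat f_lU_{l-1}(s)$ and $\psi(x)=x(1-x)u(x)$. Integration by parts in the Jacobi density gives $\mathbb E[\mathcal DF]=-\mathbb E\sum_i\psi(x_i)\partial_iF$ for smooth symmetric $F$, where
$$\mathcal D=\frac\beta2\sum_{i,j}\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}+\Big(1-\frac\beta2\Big)\sum_i\psi'(x_i)+\sum_iu(x_i)\big(e_0(1-x_i)-e_1x_i\big).$$
Diagonal terms of the double sum are read as $\psi'(x_i)$. In particular $\mathbb E\mathcal D=0$.

The double sum is a finite sum of products of two polynomial linear statistics. By (F2), each such statistic has bounded centered moments. Expanding about the means gives $\mathcal D=\frac{\beta M}2(\xi_g+o_{L^2}(1))$, with the polynomial
$$g(x)=2\int\frac{\psi(x)-\psi(x')}{x-x'}\rho(dx')+u(x)\big(|p-q|(1-x)-|1-p-q|x\big).$$
Equation (3) and the identity $\mathrm{p.v.}\int_{-1}^1U_{l-1}(s')\sqrt{1-s'^2}\,(s-s')^{-1}ds'=\pi T_l(s)$ give $g=-2r(f-\hat f_0)$. Orthogonality gives $\int\psi f'd\rho=\frac r2\sum_ll\hat f_l^{\,2}$. Taking $F=e^{it\xi_f}$, we obtain
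$$\mathbb E[\xi_fe^{it\xi_f}]=\frac{it}{2\beta}\sum_ll\hat f_l^{\,2}\;\mathbb Ee^{it\xi_f}+o(1)$$
locally uniformly in $t$. Solving this differential equation proves the first limit.

Given the eigenvalues, $B=ODO^*$ with $D$ diagonal and $O$ Haar on $U(n)$ or $SO(n)$. The function $\zeta(O)=\operatorname{tr}AB$ is a matrix coefficient of the irreducible representation on traceless Hermitian matrices, whose dimension is asymptotic to $\beta n^2/2$. It is therefore a Laplace eigenfunction, with eigenvalue $-\mu$ and $\mu\asymp n$. By (F3), $n^{-1}\|B-n^{-1}(\operatorname{tr}B)I\|_F^2\to pq(1-q)$. Schur orthogonality then gives $\mathbb E_O\zeta^2\to\frac2\beta pq(1-q)v$.

The function $|\nabla\zeta|^2=\|AB-BA\|_F^2$ is $O(\sqrt n)$-Lipschitz, so it has bounded variance. Its mean is $\mu\mathbb E_O\zeta^2$. Hence
$$\mathbb E_O[\zeta e^{it\zeta}]=\frac{it}\mu\mathbb E_O[|\nabla\zeta|^2e^{it\zeta}]=it\,\mathbb E_O\zeta^2\;\mathbb E_Oe^{it\zeta}+O(|t|/n).$$
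This proves the conditional limit, and with it the joint limit. ∎

### C. A prior with an explicit likelihood ratio

The next lemma is a form of beta–gamma independence for Riesz distributions; compare [20].

**Lemma 6.3.** *Let $\kappa\le M-n$ and $L_0\sim\mathcal B_{M-\kappa}$. Let $W$ be an independent standard Gaussian $n\times\kappa$ matrix. Define $L$, lower triangular with positive diagonal, by $L^*L=L_0^*L_0+WW^*$. Put $J=L_0L^{-1}$ and $V=L_0^{-*}W$. Then $L\sim\mathcal B_M$, $L$ is independent of $(J,V)$, and $J^*(I+VV^*)J=I$.*

*Proof.* Append one row of $W^*$ to $L_0$. For $j=n,\dots,1$, rotate row $j$ and the appended row so as to annihilate the $j$th entry of the latter. The rotation depends only on the direction of the pair of $j$th entries. That direction is independent of the length of the pair. This length is the new diagonal entry, and it is a Gaussian length in one more dimension.

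Entries of the two rows to the right of column $j$ are zero. Those to the left remain independent standard Gaussians, independent of the rotations.

Repeating this for all $\kappa$ rows gives $\binom{L_0}{W^*}=O\binom L0$, with $L\sim\mathcal B_M$ independent of the unitary matrix $O$. The first $n$ columns of $O$ are $\binom J{V^*J}$. ∎

We now construct the prior. Fix $\kappa\ge0$ and $\delta\in(0,1)$. Assume that $\theta_i\to\vartheta_i\in(0,\infty]$ for $i\le\kappa$, with $\gamma(\vartheta_i)<1$. An infinite limit can occur only if $c_1>1$.

The remaining signals are represented by $\Delta=\mathrm{diag}(d)$, where $0\le d_j\le C_0/n$. Put
$$a_j(d)=(M-j+1)d_j+\sum_{i>j}d_i,\qquad\bar a=\frac1n\sum_ja_j(d)=\frac Mn\sum_jd_j .\tag{7}$$
Assume that $\sum_jd_j\to\tau_0$ and $n^{-1}\sum_j(a_j(d)-\bar a)^2\to v$.

Choose $b'\in(b_+,z(\vartheta_1))$, with $b'<1$ if $c_1\ne1$, and let $\mathcal G=\{x_1\le b'\}$. On $[0,1]$ define $\varphi_z(x)=z/(z-\min(x,b'))$. If $c_1>1$, modify $\varphi_z$ on $[b',1]$ to be linear with $\varphi_z(1)=z/(z-1)$. For large $n$, we then have $\varphi_z(B)=(I-B/z)^{-1}$ on $\mathcal G$.

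Put $g_n(z)=\mathbb E\operatorname{tr}\varphi_z(B)/(M-n)$. Choose $z_i\to z(\vartheta_i)$ satisfying
$$\frac{z_i}{g_n(z_i)}+z_i-1=\frac1{\theta_i},\qquad i\le\kappa.\tag{8}$$
Such a choice exists by the intermediate value theorem. Indeed, by (4), the left side evaluated at $z(t)$ tends to $1/t$. If $\vartheta_i=\infty$, we also use the bound
$$g_n(z)\ge\frac{n-N}{M-n}\cdot\frac z{z-1}.\tag{9}$$
It shows that the left side of (8) tends to $0$ as $z\downarrow1$ with $n$ fixed. So there is a root in $(1,z(t))$ for each fixed $t$ and all large $n$.

Write $g_i=g_n(z_i)$, $g=\mathrm{diag}(g_i)$, $K=\mathrm{diag}(1/z_i)$ and $\Gamma=V^*V$. Define
$$\Lambda=I+V(I-K)V^*,\qquad R^{-1}=J^*(\Lambda-\Delta)J,\tag{10}$$
$$\mathcal W=\big\{\|g^{-1/2}\Gamma g^{-1/2}-I\|_F\le\delta/\sqrt n\big\}.$$
If $\kappa=0$, the events $\mathcal G$ and $\mathcal W$ are the whole space and $R^{-1}=I-\Delta$.

**Lemma 6.4.** *On $\mathcal W$, for large $n$, the eigenvalues of $\Lambda$ lie in a fixed compact subset of $(0,\infty)$. Put $H=J^{-1}\Lambda^{-1/2}$. Then $HH^*$ has $n-\kappa$ unit eigenvalues, and its other eigenvalues are $1+\theta_i(1+O(\delta/\sqrt n))$. Moreover,*
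$$\|H^{-1}RH^{-*}-I-\Delta\|_F=O(1/n).\tag{11}$$

*Proof.* By (8), $g^{-1}+I-K=\mathrm{diag}(1/(z_i\theta_i))$. The ratios $g_i/(z_i\theta_i)=1+g_i(1-1/z_i)$ are bounded away from $0$ and $\infty$. For finite $\vartheta_i$ they converge to positive limits. For infinite $\vartheta_i$ they lie in $[1,M/(M-n)]$, since $\varphi_z\le z/(z-1)$. Therefore, as quadratic forms on $\mathcal W$,
$$\Gamma^{-1}=(1+O(\delta/\sqrt n))\,g^{-1},\qquad\Gamma^{-1}+I-K=(1+O(\delta/\sqrt n))\,\mathrm{diag}\big(1/(z_i\theta_i)\big).$$

Parametrize the range of $V$ by $w\mapsto V\Gamma^{-1}w$. The forms $I$, $\Lambda$ and $I+VV^*$ become $\Gamma^{-1}$, $\Gamma^{-1}+I-K$ and $\Gamma^{-1}+I$. On the orthogonal complement, all three matrices are the identity. Comparing the first two forms bounds the eigenvalues of $\Lambda$.

Since $J^*(I+VV^*)J=I$, the eigenvalues of $HH^*=(J^*\Lambda J)^{-1}$ are the generalized eigenvalues of $(I+VV^*,\Lambda)$. On the range of $V$ these two forms differ by $K$, so the Courant–Fischer theorem gives the stated values.

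Finally, $H^{-1}RH^{-*}=(I-\Lambda^{-1/2}\Delta\Lambda^{-1/2})^{-1}$. The matrix $\Lambda^{-1/2}-I$ has rank at most $\kappa$ and bounded norm, and $\|\Delta\|\le C_0/n$. This gives (11). ∎

The *auxiliary prior* sets $\Sigma=I$ and defines $R$ by (10). The pair $(J,V)$ is drawn from its law in Lemma 6.3, reweighted by $1_{\mathcal W}(\det R)^{\beta m/2}$ and normalized. This weight is bounded for each $n$. Let $\mathcal L$ be the likelihood ratio of $Q$ under this mixture with respect to the null law.

Define
$$f(x)=\frac{\beta r\tau_0}p\,y(x)-\frac\beta2\sum_{i\le\kappa}\log\big(1-2\gamma(\vartheta_i)y(x)+\gamma(\vartheta_i)^2\big),$$
$$S_1=\operatorname{tr}f(B)-\mathbb E\operatorname{tr}f(B),\qquad S_2=\frac\beta2\sum_j(a_j(d)-\bar a)B_{jj}.$$
Recall that $-\log(1-2\gamma s+\gamma^2)=2\sum_{l\ge1}\gamma^lT_l(s)/l$. By Lemma 6.2, $S_1$ and $S_2$ are asymptotically independent and normal, with variances
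$$s_1^2=\frac\beta2\Big[\Big(\frac{r\tau_0}p+\sum_{i\le\kappa}\gamma(\vartheta_i)\Big)^2+\sum_{l\ge2}\frac1l\Big(\sum_{i\le\kappa}\gamma(\vartheta_i)^l\Big)^2\Big],\qquad s_2^2=\frac\beta2pq(1-q)v.\tag{12}$$

**Theorem 6.5.** *$\mathbb E\big|\mathcal L-\exp\big(S_1+S_2-\tfrac12(s_1^2+s_2^2)\big)\big|\to0$.*

*Proof.* **Step 1: exact factorization.** Given $R$, the likelihood ratio of $Z$ is
$$(\det R)^{-\beta m/2}\exp\Big(\frac\beta2\operatorname{tr}BL^*(I-R^{-1})L\Big).$$
The weight in the prior cancels the determinant. To obtain $\mathcal L$, we average over $(J,V)$ and an independent $L\sim\mathcal B_M$. By Lemma 6.3 we may generate these jointly from $(L_0,W)$. Then (10) gives
$$L^*(I-R^{-1})L=WKW^*+L_0^*\Delta L_0 .$$
On $\mathcal G$, each $I-B/z_i$ is positive definite. Gaussian integration therefore gives, on $\mathcal G$,
$$\mathcal L=\mathrm{const}\cdot\prod_{i\le\kappa}\det(I-B/z_i)^{-\beta/2}\cdot D(B)\cdot\varrho(B),\qquad D(B)=\mathbb E_{L_0}e^{\frac\beta2\operatorname{tr}BL_0^*\Delta L_0}.\tag{13}$$
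Here $\varrho(B)$ is the probability of $\mathcal W$ under the following law. The columns of $W$ are independent $\mathcal N_n(0,\varphi_{z_i}(B))$ vectors. Independently, $L_0$ has its law tilted by the integrand of $D(B)$.

**Step 2: the factor $D(B)$.** The rows $\ell_j$ of $L_0$ are independent, and row $j$ is tilted by $\exp(\frac\beta2d_j\ell_jB\ell_j^*)$. Let $\eta_j$ be this factor normalized to have mean one.

For $0\preceq B\preceq I$, the variable $\ell_jB\ell_j^*$ has mean at most $M$ and is the square of a $1$-Lipschitz function of a standard Gaussian vector. By Gaussian concentration, its centered version has subexponential norm $O(\sqrt n)$. Since $d_j\le C_0/n$, we get, uniformly in $B$,
$$\mathbb E\eta_j^2\le1+C/n,\qquad\mathbb E\Big(\prod_j\eta_j\Big)^2\le C.\tag{14}$$

For Hermitian $E$, expanding in the independent entries of $\ell_j$ gives $\operatorname{Var}(\ell_jE\ell_j^*)\le Cn\|E\|_F^2$. The derivative of $\log D(B)-\frac\beta2\sum_jd_j\mathbb E_{L_0}\ell_jB\ell_j^*$ in the direction $E$ is therefore
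$$\frac\beta2\sum_jd_j\operatorname{Cov}(\eta_j,\ell_jE\ell_j^*)=O(\|E\|_F).$$
Also $\sum_jd_j\mathbb E_{L_0}\ell_jB\ell_j^*=\sum_j(a_j(d)-\kappa d_j)B_{jj}$. Hence $\log D(B)-\frac\beta2\sum_ja_j(d)B_{jj}$ is $O(1)$-Lipschitz. By (F2), it differs from its mean by $o_P(1)$.

**Step 3: the factor $\varrho(B)$.** We show that, along a further subsequence of any subsequence, $\varrho(B)$ converges in probability to a positive constant.

Put $C_i=\varphi_{z_i}(B)/g_i$. These matrices are bounded in norm and $O(1)$-Lipschitz in $B$; for $\vartheta_i=\infty$ this follows from (9). Invariance and the definition of $g_i$ give $\mathbb EC_i=\frac{M-n}nI$.

First let $L_0$ be untilted and independent of $B$, and put $\Omega=L_0^*L_0$. Given $(B,L_0)$, the entries of $\tilde\Gamma=g^{-1/2}\Gamma g^{-1/2}$ are
$$\tilde\Gamma_{ij}=w_i^*C_i^{1/2}\Omega^{-1}C_j^{1/2}w_j,$$
with independent standard Gaussian vectors $w_i$. Their means are $\delta_{ij}\operatorname{tr}\Omega^{-1}C_i$. The covariance of $\sqrt n\,\tilde\Gamma$ is determined by the numbers $n\operatorname{tr}\Omega^{-1}C_i\Omega^{-1}C_j$. By (F4), both kinds of trace are $O_P(n^{-1/2})$-Lipschitz in $B$. By (F2), each is within $O_P(1/n)$ of its average over $B$. In particular,
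$$\operatorname{tr}\Omega^{-1}C_i=\frac{M-n}n\operatorname{tr}\Omega^{-1}+O_P(1/n)=1+O_P(1/n).$$

The quadratic form $A\mapsto\mathbb E\operatorname{tr}AC_iAC_j$ on Hermitian matrices is bounded and conjugation invariant. It is thus a combination of $\|A\|_F^2$ and $(\operatorname{tr}A)^2/n$ with bounded deterministic coefficients. Pass to a subsequence along which these coefficients converge. By (F4), the conditional covariance of $\sqrt n\,\tilde\Gamma$ then has a deterministic limit in probability.

Every real linear functional of $\sqrt n\,\tilde\Gamma$ is a Gaussian quadratic form of dimension $O(n)$ and norm $O_P(n^{-1/2})$. Its cumulants of order at least three therefore tend to zero. So $\sqrt n(\tilde\Gamma-I)$ converges conditionally to a fixed centered Gaussian law, and $\mathbb P(\mathcal W\mid B,L_0)\to\varrho_0>0$ in probability. By (14) and the Cauchy–Schwarz inequality, this convergence persists when $L_0$ is tilted. Thus $\varrho(B)\to\varrho_0$.

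**Step 4: $\mathcal G$ has probability tending to one under the mixture.** By Lemma 6.4, $R\preceq(1+C/n)HH^*$. Multiplying $R$ by $1+C/n$ moves the eigenvalues of $B$ by $O(1/n)$. By Lemma 6.1, it suffices to show that $x_1\le b_++o_P(1)$ for $\kappa$ signals at least as strong as those of $HH^*$.

- If $c_1<1$, apply Theorem 3.1 with fixed SNRs between $\vartheta_1$ and the threshold.
- If $c_1=1$, then $x_1\le1=b_+$.
- If $c_1>1$, take $R$ diagonal and let the $\kappa$ SNRs tend to infinity with $n$ fixed. After rescaling, the first $\kappa$ rows of $Z$ become supported on the first $m$ columns. They contribute $\kappa$ unit eigenvalues. Projecting them out of the other rows leaves the null model with parameters $(n-\kappa,m-\kappa,N)$, to which (F3) applies.

**Step 5: normalization.** The number of unit eigenvalues is deterministic. On $\mathcal G$, the determinants in (13), multiplied by $e^{\frac\beta2\bar a\operatorname{tr}B}$, are therefore proportional to $e^{\operatorname{tr}f_n(B)}$, where
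$$f_n(x)=\frac\beta2\Big(\bar ax-\sum_{i\le\kappa}\log(z_i-\min(x,b'))\Big).$$
These functions are uniformly Lipschitz. By (4), $f_n'\to f'$ uniformly on $(b_-,b_+)$. Combining (6) with Steps 1–3, we find deterministic $\lambda_n$ such that
$$\mathcal L1_{\mathcal G}=\lambda_n\,1_{\mathcal G}\,\varrho(B)\,e^{S_1+S_2+o_P(1)}.$$
The full exponent is a centered $O(\sqrt n)$-Lipschitz function of $B$, and $\varrho(B)\le1$. By (F2), the factor multiplying $\lambda_n$ is bounded in $L^2$. Its mean therefore tends to $\varrho_0e^{(s_1^2+s_2^2)/2}$.

Step 4 says that $\mathbb E\mathcal L1_{\mathcal G}\to1$ and $\mathbb E\mathcal L1_{\mathcal G^c}\to0$. Hence $\lambda_n\varrho_0\to e^{-(s_1^2+s_2^2)/2}$, and uniform integrability completes the proof. ∎

### D. Prescribing the eigen-SNRs exactly

The auxiliary prior is not supported on $H_1(\theta)$. We now move it there at a small cost in total variation. The first step is a second moment argument with random signs, of the kind used in [21].

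**Lemma 6.6.** *Let $A_0\succeq0$ have diagonal $d$, with $d_j\le C_0/n$. Let $\Xi$ be a diagonal matrix of independent uniform signs $\varepsilon_i$. Then*
$$d_{\rm TV}\big(\mathbb E_\Xi\,\mathcal N_{I+\Xi A_0\Xi},\ \mathcal N_{I+\Delta}\big)\le C\|A_0\|_F,$$
*where $C$ depends only on $C_0$ and a bound for $m/n$.*

*Proof.* We may assume that $\nu=\|A_0\|_F$ is small. Whiten by $(I+\Delta)^{-1/2}$. The two covariances become $I+\Xi E\Xi$ and $I$, where $E$ is the off-diagonal part of $A_1=(I+\Delta)^{-1/2}A_0(I+\Delta)^{-1/2}$. Since $A_1\succeq0$,
$$\|E\|_F\le\nu,\qquad|E_{ij}|\le\frac{C_0}n,\qquad|(E^2)_{ij}|\le\max_i(A_1^2)_{ii}\le\frac{C_0\nu}n .$$
Gaussian integration gives $1+\chi^2=\mathbb E\det(I-E\Xi E\Xi)^{-\beta m/2}$ for the chi-square divergence of the mixture. For small $\nu$,
$$-\log\det(I-E\Xi E\Xi)\le\operatorname{tr}E\Xi E\Xi+\|E\Xi E\|_F^2=\sum_{i,j}\varepsilon_i\varepsilon_j\big(|E_{ij}|^2+|(E^2)_{ij}|^2\big).$$
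The coefficient matrix has Frobenius norm at most $2C_0\nu/n$ and trace at most $C_0^2\nu^2/n$.

The Hanson–Wright bound [22] states that $\mathbb E\exp(\sum_{i\ne j}\varepsilon_i\varepsilon_jF_{ij})\le e^{C\|F\|_F^2}$ for real $F$ of sufficiently small Frobenius norm. It gives $\chi^2\le C\nu^2$, which implies the claim. ∎

**Lemma 6.7.** *In the setting of Section VI-C, suppose that $d$ is majorized by $\theta^{\rm tail}=(\theta_{\kappa+1},\dots,\theta_n,0,\dots,0)$. Then some prior on $H_1(\theta)$ gives a data law whose total variation distance from the auxiliary mixture is at most*
$$C\big(\|\theta^{\rm tail}\|_2+\sqrt{\kappa\theta_{\kappa+1}}\big)+C_\kappa\delta+o(1).\tag{15}$$
*Neither constant depends on $\delta$, and $C$ does not depend on $\kappa$.*

*Proof.* By the Schur–Horn theorem [23], there is a matrix $A_0\succeq0$ with diagonal $d$ and spectrum $\theta^{\rm tail}$. Put $A=\Xi A_0\Xi$, with $\Xi$ independent of $H$, and condition on $H$. By (11) and (5), replacing $R$ by $H(I+\Delta)H^*$ costs $o(1)$. By Lemma 6.6, replacing this by the mixture over $H(I+A)H^*$ costs at most $C\|\theta^{\rm tail}\|_2$.

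Let $\Pi$ project onto the $\kappa$ eigenvectors of $H^*H$ whose eigenvalues differ from one. Then
$$\mathbb E_\Xi\|A-\Pi^\perp A\Pi^\perp\|_F^2\le2\mathbb E_\Xi\|A\Pi\|_F^2=2\sum_j\Pi_{jj}(A_0^2)_{jj}\le2C_0\kappa\theta_{\kappa+1}/n .$$
On the range of $\Pi^\perp$, replace the ordered eigenvalues of $\Pi^\perp A\Pi^\perp$ by $\theta_{\kappa+1},\dots,\theta_n$, and call the result $A'$. By the Hoffman–Wielandt inequality, $\|A'-A\|_F\le2\|A-\Pi^\perp A\Pi^\perp\|_F$.

By Lemma 6.4, there is a Hermitian matrix $A''$ supported on the range of $\Pi$ and commuting with $H^*H$, such that $(I+A'')H^*H$ has eigenvalues $1+\theta_1,\dots,1+\theta_\kappa$ on that range and $\|A''\|_F\le C_\kappa\delta/\sqrt n$.

The matrix $H(I+A'+A'')H^*$ has exactly the eigenvalues $1+\theta_j$. A final use of (5) gives (15). ∎

### E. Proof of Theorem 3.2

It suffices to argue along subsequences. We may thus assume that $\theta_j\to\vartheta_j\in[0,\infty]$ for each $j$, that each tail sum $\sum_{j>\kappa}\theta_j$ has a limit in $[0,\infty]$, and that $\sigma\to\sigma_\infty\in[0,\infty]$.

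**Case $\sigma_\infty<\infty$.** Here $\gamma(\vartheta_1)<1$. The expansion
$$\sigma^2=\frac\beta2\sum_{l\ge1}\frac1l\Big(\sum_j\gamma_j^l\Big)^2\tag{16}$$
shows that $\sum_j\gamma_j$ is bounded. So $\gamma_j\le C/j$, and the tail sums of $\theta$ are bounded uniformly for large $\kappa$. The decreasing sequence $\gamma(\vartheta_j)$ is summable, and hence $\kappa\vartheta_{\kappa+1}\to0$.

If only finitely many $\vartheta_j$ are positive, let $\kappa$ be their number. Otherwise take $\kappa$ large. We take limits in the order $n\to\infty$, then $\delta\to0$, then (in the second case) $\kappa\to\infty$. In this limit (15) vanishes, because $\|\theta^{\rm tail}\|_2^2\le\theta_{\kappa+1}\sum_{j>\kappa}\theta_j$. Since $\gamma(t)=(r/p)t(1+O(t))$, we also have $s_1\to\sigma_\infty$ by (12) and (16), and $\sup|F_\theta'-f'|\to0$.

The minimum power of a test is at most its average power under a prior on $H_1(\theta)$. So (F5), Lemma 6.7, Theorem 6.5 and the Neyman–Pearson lemma give
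$$P_{\rm all}(\theta)\le\pi_\alpha\Big(\sqrt{s_1^2+s_2^2}\Big)+\text{the error (15)}\tag{17}$$
for every $d$ satisfying the assumptions of Lemma 6.7. Write $\tau'=\sum_{j>\kappa}\theta_j$.

*Part (a).* Take $d_j=\tau'/n$, which is always majorized by $\theta^{\rm tail}$. By the conditional part of Lemma 6.2 and uniform integrability,
$$\mathbb E[\mathcal L\mid\text{eigenvalues}]=e^{S_1-s_1^2/2}+o_{L^1}(1).$$
All members of $H_1(\theta)$ give the same eigenvalue law. By Lemma 6.7, its likelihood ratio $\mathcal L_{\rm eig}$ is within twice (15) of the left side in $L^1$. Let $S_\theta$ be the centered version of $\operatorname{tr}F_\theta(B)$. Taking the limits above and using (F2), we obtain
$$\mathcal L_{\rm eig}=e^{S_\theta-\sigma_\infty^2/2}+o_{L^1}(1),\qquad S_\theta\Rightarrow\mathcal N(0,\sigma_\infty^2).$$
Thus $P_{\rm eig}\to\pi_\alpha(\sigma_\infty)$, and Algorithm 1 attains this power.

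*Part (c).* For the same $d$, we have $a_j(d)=\tau'(M+n-2j+1)/n$, so $v=\tau_0^2/3$. By (12),
$$s_1^2\ge\frac\beta2\,q(1-q)\frac{1-p}p\,\tau_0^2,\qquad\text{and so}\qquad s_2^2\le\frac{p^2}{3(1-p)}s_1^2 .$$
Now (17) gives the upper bound, and (a) gives the lower bound.

*Part (b).* Take
$$d_j=\tau'\frac{M(M-n)}{n(M-j)(M-j+1)},$$
a profile that goes back to Giri and Kiefer [9]. Telescoping gives $\sum_{i>j}d_i=\tau'M(n-j)/(n(M-j))$. Therefore $\sum_jd_j=\tau'$ and $a_j(d)=\tau'M/n$ for all $j$, so $s_2=0$.

The rank assumption gives $d_j\le\tau'M/(n(M-n))\le\tau'/k$. The sum of the $i$ largest entries of $\theta^{\rm tail}$ is at least $\tau'\min(i/k,1)$. Hence $\theta^{\rm tail}$ majorizes $d$, and (17) together with (a) proves (b).

**Case $\sigma_\infty=\infty$.** We must show that $P_{\rm eig}\to1$. By (16), either $\gamma(\vartheta_1)\ge1$ or $\sum_j\gamma_j\to\infty$.

In the first situation, take $\theta'=(t,0,\dots,0)$, with $t$ fixed and $\gamma(t)<1$ close to one. In the second, $\sum_j\min(\theta_j,1)\to\infty$, and we take
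$$\theta'_j=\frac{t\min(\theta_j,1)}{\sum_i\min(\theta_i,1)}$$
with $t$ fixed and large.

In both situations $\theta'\le\theta$ eventually, and $\sigma(\theta')$ has a finite limit that can be made arbitrarily large. The function $F_{\theta'}$ is nondecreasing. By Lemma 6.1, Algorithm 1 designed for $\theta'$ has at least as much power at $\theta$ as at $\theta'$. The first case now gives $P_{\rm eig}(\theta)\to1$. ∎

### F. Proof of Theorem 3.3

We have $\omega_0=M\tau$, $\omega_n=0$ and $\omega_j\ge0$. Hence $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$, and $\sum_ja_j=M\tau$. With $\bar a=M\tau/n$,
$$\sigma_*^2=\frac\beta2q(1-q)\Big[\Big(\frac Mn-1\Big)\tau^2+\frac1M\sum_j(a_j-\bar a)^2\Big].\tag{18}$$
Put $\Theta_i=\theta_1+\dots+\theta_i$. The convex sequence $(M-j)(n-j)\tau/n$ lies below $(M-j)\Theta_{n-j}$, and hence below $\omega_j$. This gives $a_1\le\tau(M+n)/n$. Thus $\sigma_*\asymp\tau$. The cases $\tau\to0$ and $\tau\to\infty$ follow from Theorem 3.2(c). We may therefore assume that $\tau$ and $\sigma_*$ have finite positive limits.

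**Upper bound.** Put $t_j=\omega_j/(M-j)\le\Theta_{n-j}$ and $d_j=t_{j-1}-t_j$. Then $a_j(d)=a_j$ and $d_1\ge\theta_n\ge0$. We check by induction that $d$ is nondecreasing.

- If $a_j=a_{j+1}$, then (7) gives $(M-j+1)d_j=(M-j-1)d_{j+1}$.
- If $a_j>a_{j+1}$, the minorant touches the original sequence at $j$. So $t_j=\Theta_{n-j}$, and $d_j\le\theta_{n-j+1}\le\theta_{n-j}\le d_{j+1}$.

Thus $t_j$ is the sum of the $n-j$ largest entries of $d$, and $\theta$ majorizes $d$. Also $d_j\le a_1/(M-n)=O(1/n)$. Apply (17) with $\kappa=0$. The error vanishes because $\|\theta\|_2^2\le\theta_1\tau$. By (12) and (18), $s_1^2+s_2^2=\lim\sigma_*^2$.

**Power of Algorithm 2.** Let a subscript $[j]$ denote the leading $j\times j$ block. The statistic is
$$\mathcal S=\sum_ja_jB_{jj}=\sum_j(a_j-a_{j+1})\operatorname{tr}B_{[j]}.$$
By Lemma 6.2, $\frac\beta2(\mathcal S-\mathbb E\mathcal S)$ is asymptotically $\mathcal N(0,\sigma_*^2)$ under $H_0$.

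Consider any sequence of alternatives in $H_1(\theta)$. By triangular invariance, we may take $\Sigma=I$ and $R=I+A$. Write $R=(I+E)(I+E)^*$, where $I+E$ is the lower Cholesky factor. Since $E_{jj}\ge\log(1+E_{jj})$,
$$\|E\|_F^2=\operatorname{tr}A-2\operatorname{tr}E\le\operatorname{tr}A-\log\det(I+A)\le\tfrac12\|\theta\|_2^2\to0 .$$
Similarly, $2\operatorname{tr}E_{[j]}=\operatorname{tr}A_{[j]}-\|E_{[j]}\|_F^2$. Couple the alternative to the null by $X=(I+E)X_0$, and let $B^0$ be the null version of $B$.

Fix $j$. Put $S_X=(X_0X_0^*)_{[j]}/M$, $S_Y=(YY^*)_{[j]}/M$ and $S=S_X+S_Y$. Let $\mathcal A_j$ be the event that the spectrum of $S$ lies in $[(1-\sqrt p)^2/2,\,5]$. By interlacing and (F4), $\mathcal A_n\subset\mathcal A_j$ and $\mathbb P(\mathcal A_n)\to1$. On $\mathcal A_j$, a resolvent expansion of
$$\operatorname{tr}B_{[j]}=j-\operatorname{tr}S_Y\big((I+E_{[j]})S_X(I+E_{[j]})^*+S_Y\big)^{-1}$$
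gives
$$\operatorname{tr}B_{[j]}-\operatorname{tr}B^0_{[j]}=2\operatorname{Re}\operatorname{tr}E_{[j]}\Upsilon+O(\|E\|_F^2),\qquad\Upsilon=S_XS^{-1}S_YS^{-1}.$$

The matrix $\Upsilon1_{\mathcal A_j}$ has bounded norm and a conjugation invariant law. By Schur orthogonality, replacing it here by its normalized trace times the identity makes an $L^2$ error $O(\|E\|_F)$. The normalized trace of $\Upsilon$ is
$$\frac1j\operatorname{tr}B^0_{[j]}(I-B^0_{[j]})=\frac1j\sum_{i\le j<l\le M}|P_{il}|^2,$$
where $P$ is a Haar distributed $M\times M$ projection of rank $m$. Uniformly in $j$, its mean is $q(1-q)(1-j/M)+o(1)$, and its variance is $o(1)$ by (F2).

The weights $a_j-a_{j+1}$ are nonnegative and have bounded sum. So the alternative shifts $\mathcal S$ by
$$q(1-q)\sum_j(a_j-a_{j+1})(1-j/M)\operatorname{tr}A_{[j]}+o_P(1).$$
The trace of $A_{[j]}$ is at least the sum $\tau-\Theta_{n-j}$ of the $j$ smallest eigenvalues of $A$. Whenever $a_j>a_{j+1}$, we have $(M-j)\Theta_{n-j}=\omega_j$. By summation by parts, the deterministic part of the shift is at least
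$$\frac{q(1-q)}M\sum_j(a_j-a_{j+1})\big((M-j)\tau-\omega_j\big)=\frac{q(1-q)}M\sum_ja_j(a_j-\tau)=\frac2\beta\sigma_*^2 .$$
The power is therefore at least $\pi_\alpha(\sigma_*)-o(1)$.

**Equal SNRs.** By (16), the first term of (18) is $\sigma^2+o(1)$. For $i\le k$, the mean of the last $i$ weights is
$$\omega_{n-i}/i\le\tau(M-n+i)/k .$$
Suppose that $\lim k/n>1-p$, and take $i=\lfloor\epsilon n\rfloor$ with $\epsilon$ small. This mean is then below $\bar a$ by a positive constant. The second term of (18) stays bounded away from zero, so $\liminf(P_{\rm all}-P_{\rm eig})>0$.

If $k=n$, then $\omega_j=(M-j)(n-j)\tau/n$ and $a_j=\tau(M+n-2j+1)/n$. Now (18) gives $\sigma_*^2/\sigma^2\to1+p^2/(3(1-p))$. ∎

### G. Proof of Theorem 3.4

Let $n\ge M+k$. By (F5), it suffices to consider invariant tests. The first $M$ rows of $Z$ are almost surely a basis, so a lower triangular transformation annihilates the other rows. An invariant test thus depends only on the first $M$ rows. Take $\Sigma=I$ and place the signals on the last $k$ sensors. The first $M$ rows then have their null law, and the power is at most $\alpha$. The constant test attains $\alpha$.

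Now let $p\ge1$ and let $k$ be bounded. Fix $p'\in(0,1)$ and put $n'=\lfloor p'M\rfloor$. Appending $n-n'$ independent rows of white noise turns any test for $n$ sensors into a test for $n'$ sensors. Hence $P_{\rm all}$ for $n$ sensors is at most $P_{\rm all}$ for $n'$ sensors. For the smaller array,
$$\gamma_j^2\le\gamma(\infty)^2=\frac{(1-p')(1-q)}{p'q}.$$
Apply Theorem 3.2(b) and let $p'\uparrow1$. ∎
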